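\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm, amsmath, amsfonts, amssymb, mathtools}
\usepackage{url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bfseries Definition}
\newtheorem{remark}[theorem]{\bfseries Remark}
\newtheorem{conjecture}[theorem]{\bfseries Conjecture}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Zbar}{\overline{\mathbb{Z}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\Reg}{Reg}
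\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The irrationality of regulators in families of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regulator of a number field of positive unit rank is expected to be transcendental, but the classical theorems only reach rank one.
We prove that, in a polynomial family of number fields with a full system of polynomial units and unbounded regulator, the regulator is irrational for almost every member.
The same holds for the residue of the Dedekind zeta function.
Consequently, every signature of positive unit rank is realized by infinitely many $S_n$-fields with irrational regulator.
For Shanks's simplest cubic fields $K_m$, at most $O(N^{3/4+\varepsilon})$ parameters $m \le N$ give a rational regulator, and two consecutive large parameters never both do.
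\end{abstract}

\section{Introduction}

Let $K$ be a number field of signature $(r_1,r_2)$ and unit rank $r=r_1+r_2-1 \ge 1$.
Its regulator is
\[
\Reg(K) \coloneqq \Big| \det\big( e_j \log|\sigma_j(\eta_i)| \big)_{1 \le i,j \le r} \Big|.
\]
Here $\eta_1,\ldots,\eta_r$ are fundamental units, the embeddings $\sigma_1,\ldots,\sigma_r$ represent all but one of the infinite places, and $e_j \in \{1,2\}$ is the local degree.
Through the class number formula, this number governs the leading terms of the Dedekind zeta function $\zeta_K(s)$ at $s=0$ and $s=1$.
The conjectured algebraic independence of logarithms of algebraic numbers (see \cite{Waldschmidt2000}) has the following consequence.

\begin{conjecture}\label{conj}
The regulator of every number field of positive unit rank is transcendental.
\end{conjecture}

One case is classical.

\begin{theorem}[Lindemann \cite{Lindemann1882}, 1882]\label{thm_Lin}
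A nonzero logarithm of an algebraic number is transcendental.
In particular, Conjecture \ref{conj} holds for $r=1$.
\end{theorem}

For $r \ge 2$ the regulator is a nonlinear polynomial in logarithms, so Baker's theorem \cite{Baker1975} does not apply, and irrationality is already a problem.
Subfields sometimes give a way around it.
For example, the regulators of the seven biquadratic subfields of a real triquadratic field cannot all be algebraic, by Theorem \ref{thm_Lin} and the multiplicative relations between regulators.
No such argument is available for cubic fields.

Nonlinear polynomials in logarithms can be treated when all the arguments are close to $1$.
This is a consequence of the theory of Siegel's $G$-functions; see also \cite{Andre1989,Bombieri1981}.

\begin{theorem}[Galochkin \cite{Galochkin1974}, 1974; Chudnovsky--Chudnovsky \cite{CC1985}, 1985]\label{thm_G}
Let $f_1,\ldots,f_\mu \in \bbQ[[x]]$ be $G$-functions that are linearly independent over $\bbQ(x)$ and whose $\bbQ(x)$-span is stable under $\rd/\rd x$.
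Then $f_1(1/m),\ldots,f_\mu(1/m)$ are linearly independent over $\bbQ$ for every sufficiently large integer $m$.
\end{theorem}

Arithmetic holonomy bounds go beyond this range.

\begin{theorem}[Calegari--Dimitrov--Tang \cite{CDT2024}, 2024]
If $m$ and $n$ are positive integers with $|m/n-1|<10^{-6}$, then $\log(1+1/m)\log(1+1/n)$ is irrational.
\end{theorem}

Neither theorem applies directly to a regulator, because a unit of bounded degree and infinite order always has a conjugate far from $1$.
We know of no published proof that even one totally real cubic field has an irrational regulator.
(A proposed proof of Schanuel's conjecture, which would imply Conjecture \ref{conj}, is reported in \cite[Theorem 9.1]{ATG2026}. We have not verified it and do not use it.)

In this paper, we prove irrationality for almost all members of a family.
Let $f \in \bbZ[t,X]$ be irreducible and monic in $X$.
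For large real $t$, the polynomial $f(t,X)$ has a constant number $r_1$ of real roots and $r_2$ of pairs of nonreal roots.
Suppose that $r=r_1+r_2-1 \ge 1$, and let $\theta_1(t),\ldots,\theta_r(t)$ be continuous branches of roots, no two of them equal or complex conjugate.
We call $f$ a \emph{family with a full system of units} if there are $\eta_1,\ldots,\eta_r \in \bbZ[t,X]$, invertible modulo $f$, such that
\begin{equation}\label{def_R}
R(t) \coloneqq \det\big( e_j \log|\eta_i(t,\theta_j(t))| \big)_{1 \le i,j \le r}
\end{equation}
is unbounded as $t \to +\infty$.
For an integer $m$ with $f(m,X)$ irreducible, put $K_m \coloneqq \bbQ[X]/(f(m,X))$.

\begin{theorem}\label{thm_main}
Let $f$ be a family with a full system of units, and let $d \ge 1$.
Let $E$ be the set of positive integers $m$ such that $f(m,X)$ is irreducible and at least one of $\Reg(K_m)$ and $\operatorname{Res}_{s=1}\zeta_{K_m}(s)$ is algebraic of degree at most $d$.
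There are $C,\delta>0$ such that every interval $[N,N+N^{\delta}]$ contains at most $C$ elements of $E$.
In particular, $\#(E \cap [1,N])=O(N^{1-\delta})$.
\end{theorem}

\begin{corollary}\label{cor_sig}
Let $r_1+r_2 \ge 2$, $n=r_1+2r_2$, and $d \ge 1$.
There are infinitely many number fields of signature $(r_1,r_2)$, with Galois group $S_n$, whose regulator is not algebraic of degree at most $d$.
\end{corollary}

We can be more precise for the cyclic cubic fields studied by Shanks \cite{Shanks1974}.

\begin{theorem}\label{thm_cubic}
Let $K_m$ be the field defined by $X^3-mX^2-(m+3)X-1$.
\begin{enumerate}
\item[\textup{(1)}] For every $\varepsilon>0$, the number of positive integers $m \le N$ with $\Reg(K_m) \in \bbQ$ is $O_\varepsilon(N^{3/4+\varepsilon})$.
\item[\textup{(2)}] For fixed integers $h,d \ge 1$, there are only finitely many $m \ge 1$ such that $\Reg(K_m)$ and $\Reg(K_{m+h})$ are both algebraic of degree at most $d$.
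\end{enumerate}
\end{theorem}

These results fall short of Conjecture \ref{conj} in two ways.
They do not give transcendence, and they do not name an individual field with irrational regulator.

Here is the mechanism behind Theorem \ref{thm_main}.
The functions $1$ and $R$ are components of a vector $y$ that solves a linear differential system of some rank $\mu$.
A linear relation over $\bbQ$ among the components of $y(m)$ is the initial value of a solution $w$ of the dual system, and $w$ has rational Taylor coefficients at $m$.
The product $w y$ is constant, so it vanishes identically.
Thus the solutions arising from different integers $m$ all lie in one hyperplane.
If many such integers are close together, we form a determinant from the Taylor coefficients of these solutions.
It involves $\mu$ unknown polynomials but only $\mu-1$ independent solutions, and this loss of one dimension makes it too small.

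Working in short intervals goes back to D\"orge's proof \cite{Dorge1927} of Hilbert's irreducibility theorem and to Bombieri--Pila \cite{BP1989}.
Our analytic estimate is an instance of Laurent's method of interpolation determinants \cite{Laurent1991}.
The nonvanishing argument is a form of Shidlovsky's lemma at several points; compare \cite{BB1985,Fischler2018}.
Values of $G$-functions at varying rational points were studied earlier by D\`ebes--Zannier \cite{DZ1997} and Nagata \cite{Nagata2003}.

The paper is organized as follows.
In Section \ref{sec_2}, we state a specialization theorem for polynomials in logarithms of algebraic functions and construct the matrices used to prove it.
Section \ref{sec_3} shows that these matrices have nonzero maximal minors $\Delta_T$.
We bound $|\Delta_T|$ from below in Section \ref{sec_4} and from above in Section \ref{sec_5}.
Theorem \ref{thm_main} and Corollary \ref{cor_sig} are deduced in Section \ref{sec_6}, and Theorem \ref{thm_cubic} in Section \ref{sec_7}.

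\section{Differential modules and determinants}\label{sec_2}

We work with functions holomorphic on some right half-plane, and identify two of them if they agree on a smaller one.
Let $\cA$ be the set of those that are algebraic over $\bbQ(t)$.
An algebraic function has finitely many poles and branch points, so $\cA$ is an algebraic closure of $\bbQ(t)$.
Let $\cL$ be the ring generated by $\cA$ and all functions $\ell$ with $e^{\ell} \in \cA$.
It is stable under $\rd/\rd t$, and it contains the constant $\pi$.

\begin{definition}
A \emph{module} is a finite-dimensional $\bbQ(t)$-subspace of $\cL$ that is stable under $\rd/\rd t$.
Its \emph{rank} is its dimension over $\bbQ(t)$.
\end{definition}

Let $F \subset \cA$ be a finite extension of $\bbQ(t)$, and suppose that $e^{\ell_1},\ldots,e^{\ell_g} \in F$.
The polynomials of degree at most $\nu$ in $\ell_1,\ldots,\ell_g$ over $F$ form a module.
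Every finite subset of $\cL$ lies in a module of this kind.

\begin{theorem}\label{thm_spec}
Let $y_1,\ldots,y_\mu$ be a basis of a module $\cM$, and let $0<\delta<1/\mu$.
There is a constant $C$ such that, for every sufficiently large integer $N$, the numbers $y_1(m),\ldots,y_\mu(m)$ are linearly dependent over $\bbQ$ for at most $C$ integers $m \in [N,N+N^\delta]$.
\end{theorem}

The proof occupies Sections \ref{sec_2}--\ref{sec_5}.
Write $y=(y_1,\ldots,y_\mu)^{\top}$ and $y'=Gy$, where $G \in \operatorname{Mat}_\mu(\bbQ(t))$.
Fix $t_0>0$ such that $y$ and $G$ are holomorphic on $\Pi=\{\operatorname{Re} t>t_0\}$.
We identify a row vector $P \in \bbQ(t)^\mu$ with $Py \in \cM$.
For rows $P$ and columns $p$, put
\[
\nabla P \coloneqq P'+PG, \qquad \nabla_{*}\, p \coloneqq p'-Gp.
\]
Then $\nabla$ corresponds to $\rd/\rd t$ on $\cM$, and
\begin{equation}\label{eqn_Leibniz}
(Pp)'=(\nabla P)p+P(\nabla_{*}\, p).
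\end{equation}

A row vector $w$ of holomorphic functions on $\Pi$ is \emph{horizontal} if $\nabla w=0$.
Its value at one point can be prescribed arbitrarily and determines it.
By \eqref{eqn_Leibniz}, the function $wy$ is constant.

For a submodule $\cN \subset \cM$, let $S(\cN)$ be the complex vector space of horizontal vectors that are linear combinations of elements of $\cN$ with meromorphic coefficients.
Cauchy's theorem at an ordinary point of $\cN$, followed by analytic continuation, shows that $\dim_{\bbC} S(\cN)=\rank\cN$.
It also shows that $S(\cN)$ and $\cN$ have the same span over the meromorphic functions.

Now fix a large integer $N>2t_0$.
Let $m_1,\ldots,m_M \in [N,N+N^\delta]$ be distinct integers at which the components of $y$ are linearly dependent over $\bbQ$, where $M \ge 1$.
For each $i$ there is a horizontal vector $w_i$ with
\begin{equation}\label{def_wi}
w_i(m_i) \in \bbQ^\mu \setminus \{0\}, \qquad w_i\, y=0.
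\end{equation}
The differential equation shows that the Taylor coefficients of $w_i$ at $m_i$ are rational.

The vectors $w_i$ may accumulate in a proper submodule, so we pass to one in which they are densest.
Put $I(\cN) \coloneqq \{ i \mid w_i \in S(\cN)\}$.
Choose a nonzero submodule $\cN$ that maximizes $|I(\cN)|/\rank\cN$, and write
\begin{equation}\label{def_lambda}
I \coloneqq I(\cN), \qquad \rho \coloneqq \rank \cN, \qquad \lambda \coloneqq \frac{|I|}{\rho} \ge \frac{M}{\mu}.
\end{equation}

\begin{lemma}\label{lem_hyperplane}
The vectors $w_i$ with $i \in I$ lie in a subspace of $S(\cN)$ of dimension $\rho-1$.
In particular, $\rho \ge 2$.
\end{lemma}

\begin{proof}
Every nonzero $P \in \cN$ satisfies $Py \neq 0$, because the $y_a$ are linearly independent over $\bbQ(t)$.
Hence the linear form $w \mapsto wy$ does not vanish identically on $S(\cN)$.
Its kernel contains the $w_i$ with $i \in I$, by \eqref{def_wi}.
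\end{proof}

Choose a set $A \subset \{1,\ldots,\mu\}$ of size $\rho$ such that the coordinate projection $\cN \to \bbQ(t)^A$ is bijective.

\begin{definition}
For positive integers $T$ and $D$, let $\boldsymbol{M}_{T,D}$ be the rational matrix with rows indexed by $(i,k) \in I \times \{0,\ldots,T-1\}$, columns indexed by $(a,j) \in A \times \{0,\ldots,D-1\}$, and entries
\begin{equation}\label{def_M}
\frac{1}{k!}\frac{\rd^k}{\rd t^k}\Big( (t-N)^j\, w_{i,a}(t) \Big)\Big|_{t=m_i}.
\end{equation}
\end{definition}

We shall let $T \to \infty$ with everything else fixed.
Until the end of Section \ref{sec_5}, the constants $c,c_0$ and those implied by $O(\cdot)$ may depend on $N$, on the $w_i$, and on $\cN$, but not on $T$ or $D$.
This is why the unknown heights of the relations play no role.

\section{Nonvanishing of the determinants}\label{sec_3}

\begin{proposition}\label{prop_nonva}
There is a constant $c_0$ such that $\boldsymbol{M}_{T,D}$ has rank $\rho D$ whenever $T>\mu$ and $1 \le D \le \lambda T-c_0$.
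\end{proposition}

\begin{proof}
Suppose that the columns are linearly dependent.
Then there is a nonzero column vector $p \in \bbQ[t]^\mu$, supported on $A$ and of degree less than $D$, such that
\begin{equation}\label{eqn_vanishing}
\operatorname{ord}_{t=m_i}(w_i\, p) \ge T \quad\text{for all } i \in I.
\end{equation}
We must show that $D \ge \lambda T-O(1)$, uniformly in $p$.

Put $p_j \coloneqq \nabla_{*}^{\,j} p$ and
\[
\cN' \coloneqq \{ P \in \cN \mid Pp_j=0 \text{ for all } j \ge 0 \}.
\]
By \eqref{eqn_Leibniz}, this is a submodule, and $\cN' \neq \cN$ by the choice of $A$.
Let $\rho' \coloneqq \rho-\rank\cN' \ge 1$.
Regard the $p_j$ as linear forms on $\cN$.
If one of them is a combination of its predecessors, then so are all later ones, again by \eqref{eqn_Leibniz}.
Therefore $p_0,\ldots,p_{\rho'-1}$ are linearly independent on $\cN$.
The maximality of $\lambda$ gives
\begin{equation}\label{eqn_slope}
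|I \setminus I(\cN')| \ge \lambda\rho-\lambda(\rho-\rho')=\lambda\rho'.
\end{equation}

Fix, independently of $p$, a $\bbQ[t]$-basis $P_1,\ldots,P_\rho$ of $\cN \cap \bbQ[t]^\mu$.
This submodule of $\bbQ[t]^\mu$ is saturated, so the $P_b$ are linearly independent at every point.
The matrix
\[
\boldsymbol{B} \coloneqq (P_b\, p_j)_{1 \le b \le \rho,\ 0 \le j<\rho'}
\]
has a nonzero $\rho' \times \rho'$ minor $W$.
Let $q_0$ be the least common denominator of the entries of $G$; it has no zero in $\Pi$.
For $j<\mu$, the vector $q_0^{j}p_j$ is polynomial of degree at most $D+O(1)$.
Hence
\begin{equation}\label{eqn_degW}
q_0^{\mu^2}W \in \bbQ[t] \setminus \{0\}, \qquad \deg\big(q_0^{\mu^2}W\big) \le \rho' D+O(1).
\end{equation}

Next, choose another $\bbQ[t]$-basis $Q_1,\ldots,Q_\rho$ of $\cN \cap \bbQ[t]^\mu$ whose last $\rho-\rho'$ vectors span $\cN'$.
Let $\boldsymbol{B}' \coloneqq (Q_b\, p_j)_{1 \le b \le \rho',\ 0 \le j<\rho'}$.
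The change of basis is polynomial and $Q_b\,p_j=0$ for $b>\rho'$.
Thus $W$ is a polynomial multiple of $\det \boldsymbol{B}'$.

Let $i \in I \setminus I(\cN')$, and write $w_i=\sum_b v_bQ_b$.
The $Q_b$ are linearly independent at $m_i$, so the $v_b$ and the coordinates of the vectors $\nabla Q_b$ are holomorphic there.
Since $\cN'$ is stable under $\nabla$, the row $v=(v_1,\ldots,v_{\rho'})$ satisfies a homogeneous linear differential system for which $m_i$ is an ordinary point.
It is not identically zero, because $i \notin I(\cN')$.
Therefore $v(m_i) \neq 0$.
On the other hand,
\[
v\boldsymbol{B}'=(w_i\,p_j)_{0 \le j<\rho'}=\big( (w_i\,p)^{(j)} \big)_{0 \le j<\rho'}
\]
vanishes at $m_i$ to order at least $T-\mu$, by \eqref{eqn_vanishing}.
Multiplying by the adjugate of $\boldsymbol{B}'$, we see that the same is true of $\det\boldsymbol{B}'$, and hence of $W$.

Now \eqref{eqn_slope} and \eqref{eqn_degW} give $\lambda\rho'(T-\mu) \le \rho'D+O(1)$, as required.
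\end{proof}

From now on, $T$ is large and $D \coloneqq \lfloor \lambda T-c_0 \rfloor$.
We fix a nonzero $\rho D \times \rho D$ minor $\Delta_T \in \bbQ$ of $\boldsymbol{M}_{T,D}$.

\section{Denominator estimates for the determinants}\label{sec_4}

We need to know how the denominators of a horizontal vector depend on the point of expansion.
We start with Eisenstein's theorem in a form that includes this dependence.
For an integer $m$, we embed $\bbQ(t)$ in $\Qbar((\tau))$ by $t=m+\tau$.
Let $\Zbar$ be the ring of algebraic integers.

\begin{lemma}\label{lem_Eisenstein}
Let $F$ be a finite extension of $\bbQ(t)$, and let $\Omega \subset F$ be finite.
There is a nonzero $q \in \bbZ[t]$ with the following property.
If $m \in \bbZ$ and $q(m) \neq 0$, then for every $\bbQ(t)$-embedding $\sigma \colon F \to \Qbar((\tau))$ and every $\omega \in \Omega$,
\[
q(m) \cdot (\sigma\omega)\big(q(m)\tau\big) \in \Zbar[[\tau]].
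\]
\end{lemma}

\begin{proof}
Write $F=\bbQ(t,\theta)$, where the minimal polynomial $\Phi \in \bbZ[t,X]$ of $\theta$ is monic in $X$.
Let $\gamma(t)$ be its discriminant, and suppose that $\gamma_0 \coloneqq \gamma(m) \neq 0$.
Let $\theta_0$ be a root of $\Phi(m,X)$.
The number $\phi \coloneqq \partial_X\Phi(m,\theta_0)$ divides $\gamma_0$ in $\Zbar$, and
\[
\frac{\Phi(m+\gamma_0^2\tau,\ \theta_0+\gamma_0Z)}{\gamma_0\phi}
=Z+\frac{\gamma_0}{\phi}\big(\tau U+Z^2V\big)
\]
with $U,V \in \Zbar[\tau,Z]$.
The right-hand side has a zero $Z \in \tau\Zbar[[\tau]]$.
As $\theta_0$ varies, this accounts for all the embeddings.
So $(\sigma\theta)(\gamma_0^2\tau) \in \Zbar[[\tau]]$ for every $\sigma$.

Choose a nonzero $b \in \bbZ[t]$ with $b\,\Omega \subset \bbZ[t,\theta]$, and put $q \coloneqq \gamma^2b$.
Then $b(m+q(m)\tau)$ is $b(m)$ times a unit of $\bbZ[[\tau]]$, and the lemma follows.
\end{proof}

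\begin{lemma}\label{lem_den}
There are constants $\kappa$ and $N_0$, depending only on $y$, with the following property.
Let $m \ge N_0$ be an integer, and let $w$ be horizontal with $w(m) \in \bbQ^\mu$.
Then there is a constant $c$ such that, for every $k \ge 0$, the Taylor coefficients of $w$ at $m$ of order at most $k$ have a common denominator at most $c\,m^{\kappa k}$.
\end{lemma}

\begin{proof}
Choose $F$, $\ell_1,\ldots,\ell_g$, and $\nu$ as in Section \ref{sec_2} such that $\cM$ lies in the module $\widetilde{\cM}$ of polynomials of degree at most $\nu$ in the $\ell_j$ over $F$.
Let $\cV$ be the space of polynomials of degree at most $\nu$ in indeterminates $X=(X_1,\ldots,X_g)$ over $F$.
We differentiate in $\cV$ by the rule $X_j' \coloneqq \ell_j' \in F$.
The substitution $X_j \mapsto \ell_j$ is a surjection $\cV \to \widetilde{\cM}$ that commutes with differentiation.

Extend the $a$th coordinate form of $\cM$ to a $\bbQ(t)$-linear form on $\widetilde{\cM}$, and pull it back to $\cV$.
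The result can be written as
\[
\sum_\beta z_\beta X^\beta \longmapsto \sum_\beta \Tr_{F/\bbQ(t)}(\omega_{a,\beta}\,z_\beta), \qquad \omega_{a,\beta} \in F.
\]
Let $q$ be given by Lemma \ref{lem_Eisenstein} for the set of all $\omega_{a,\beta}$ and all $\ell_j'$.
Take $N_0 \ge 2$ larger than $t_0$ and than every real zero of $q$.

The space $\Qbar((\tau)) \otimes_{\bbQ(t)} \cV$ is the direct sum, over the embeddings $\sigma$, of copies of the space of polynomials of degree at most $\nu$ over $\Qbar((\tau))$.
Put
\[
L_{\sigma} \coloneqq \Big( \int_0^\tau \sigma(\ell_j') \Big)_{1 \le j \le g}.
\]
The elements with zero derivative are exactly the tuples $\big(H_\sigma(X-L_\sigma)\big)_\sigma$, where $H_\sigma \in \Qbar[X]$ has degree at most $\nu$.
They span the whole space, so we can select a basis of $\Qbar((\tau)) \otimes \widetilde{\cM}$ among their images.
The element $\sum_a w_a \otimes y_a$ has zero derivative, and therefore has constant coordinates in this basis.
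Consequently it is the image of one such tuple, and
\[
w_a(m+\tau)=\sum_{\sigma}\sum_{\beta} \sigma(\omega_{a,\beta}) \cdot [X^\beta]\, H_\sigma(X-L_\sigma).
\]

Replace $\tau$ by $q(m)\tau$.
By Lemma \ref{lem_Eisenstein}, each $\sigma(\omega_{a,\beta})$ then has bounded denominators, and the coefficient of $\tau^{l}$ in each component of $L_\sigma$ lies in $l^{-1}\Zbar$.
Hence, for some positive integer $c$ independent of $k$, the number
\[
c \cdot \operatorname{lcm}[1,\ldots,k]^{\nu} \cdot |q(m)|^k
\]
is a common denominator of the required coefficients.
Since $\operatorname{lcm}[1,\ldots,k] \le 3^k$, it suffices to choose $\kappa$ with $3^\nu|q(m)| \le m^\kappa$ for all $m \ge 2$.
\end{proof}

\begin{proposition}\label{prop_lower}
If $N \ge N_0$, then
\[
\log|\Delta_T| \ge -\frac{\kappa\rho\lambda}{2}\,T^2\log(2N)-O(T).
\]
\end{proposition}

\begin{proof}
We have $(t-N)^j \in \bbZ[t-m_i]$ and $m_i \le 2N$.
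By Lemma \ref{lem_den}, row $(i,k)$ of $\boldsymbol{M}_{T,D}$ therefore has a common denominator at most $c\,(2N)^{\kappa k}$.
The sum of $k$ over all rows is at most $|I|T^2/2=\rho\lambda T^2/2$.
The claim follows because $\Delta_T \neq 0$.
\end{proof}

\section{Analytic estimates for the determinants}\label{sec_5}

We now use the loss of one dimension in Lemma \ref{lem_hyperplane}.

\begin{proposition}\label{prop_upper}
If $N^{1-\delta} \ge 8$, then
\[
\log|\Delta_T| \le -\frac{\rho\lambda^2}{2}\,T^2\left( \frac{1-\delta\rho}{\rho-1}\log N-2\log 8 \right)+O(T\log T).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem_hyperplane}, there are horizontal vectors $z_1,\ldots,z_{\rho-1}$ and complex numbers $\gamma_{i,b}$ such that $w_i=\sum_b \gamma_{i,b}z_b$ for all $i \in I$.
The closed disc $|t-N| \le N/2$ lies in $\Pi$.
By Cauchy's inequalities,
\[
(t-N)^j z_{b,a}(t)=\sum_{l=0}^{\infty} V_{(b,l),(a,j)}\,(t-N)^l, \qquad
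\big|V_{(b,l),(a,j)}\big| \le c\,(N/2)^{j-l}.
\]
Substituting into \eqref{def_M} gives $\boldsymbol{M}_{T,D}=\boldsymbol{U}\boldsymbol{V}$, where the inner index $(b,l)$ runs over $\{1,\ldots,\rho-1\} \times \bbZ_{\ge 0}$ and
\[
U_{(i,k),(b,l)}=\gamma_{i,b}\binom{l}{k}(m_i-N)^{l-k}, \qquad
\big|U_{(i,k),(b,l)}\big| \le c\,(1+N^\delta)^l \le c\,(2N^\delta)^l.
\]
Here the entries with $l<k$ are zero.

Put $L \coloneqq \rho D$.
For a set $\Lambda$ of $L$ inner indices, put $\|\Lambda\| \coloneqq \sum_{(b,l) \in \Lambda} l$.
The sum of $j$ over all columns is at most $\rho D^2/2$.
The Cauchy--Binet formula, which converges absolutely here, gives
\begin{equation}\label{eqn_CB}
|\Delta_T| \le L!^2\,c^{2L}\,N^{\rho D^2/2}\sum_{|\Lambda|=L}\big(4N^{\delta-1}\big)^{\|\Lambda\|}.
\end{equation}

Suppose that $\Lambda$ has $L_b$ elements with first coordinate $b$.
There are only $\rho-1$ values of $b$, so
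\[
\|\Lambda\| \ge \sum_{b=1}^{\rho-1}\frac{L_b(L_b-1)}{2} \ge \frac{L^2}{2(\rho-1)}-\frac{L}{2}.
\]
We also have $8N^{\delta-1} \le 1$ and $\sum_{|\Lambda|=L}2^{-\|\Lambda\|} \le (2\rho)^L$.
Thus \eqref{eqn_CB} implies
\[
\log|\Delta_T| \le \frac{\rho D^2}{2}\left( \log N+\frac{\rho}{\rho-1}\log\big(8N^{\delta-1}\big) \right)+O(T\log T).
\]
It remains to use $D=\lambda T+O(1)$ and $\rho/(\rho-1) \le 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_spec}]
Compare Propositions \ref{prop_lower} and \ref{prop_upper}, divide by $\rho\lambda T^2/2$, and let $T \to \infty$.
Since $2 \le \rho \le \mu$, we obtain
\[
\lambda\left( \frac{1-\delta\mu}{\mu-1}\log N-2\log 8 \right) \le \kappa\log(2N).
\]
The constants depending on $N$ and on the $w_i$ have now disappeared.
If $N$ is large in terms of $y$ and $\delta$, then \eqref{def_lambda} gives
\[
M \le \mu\lambda \le \frac{2\kappa\mu^2}{1-\delta\mu}. \qedhere
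\]
\end{proof}

A range $[N,2N]$ is covered by $O(N^{1-\delta})$ intervals of the kind in Theorem \ref{thm_spec}.
Summing over dyadic ranges, we find that $y_1(m),\ldots,y_\mu(m)$ are linearly independent over $\bbQ$ for all but $O(N^{1-\delta})$ positive integers $m \le N$.

\section{Regulators in families}\label{sec_6}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The branches $\theta_j$ extend to elements of $\cA$, and so do their complex conjugates $\overline{\theta_j}$ on the real axis.
The function $\eta_i(t,\theta_j)\,\eta_i(t,\overline{\theta_j}) \in \cA$ is positive for large real $t$, and its real logarithm is $2\log|\eta_i(t,\theta_j)|$.
Hence the function $R$ in \eqref{def_R} belongs to $\cL$.

As $t \to +\infty$, the function $R$ is unbounded and is $O((\log t)^r)$.
A nonzero algebraic function is asymptotic to a constant times a power of $t$.
So $R$ is transcendental over $\bbQ(t)$, and the same is true of $\pi^{r_2}R \in \cL$.

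Let $Y$ be either of these two functions.
Then $1,Y,\ldots,Y^{2d}$ are linearly independent over $\bbQ(t)$, and they extend to a basis of a module.
If $Y(m)$ is algebraic of degree at most $2d$, the values of this basis at $m$ are linearly dependent over $\bbQ$.
By Theorem \ref{thm_spec}, for a suitable $\delta>0$, the number of such $m$ in $[N,N+N^\delta]$ is bounded.

Finally, let $m \in E$ be large.
The $\eta_i$ specialize to units of $K_m$, so $R(m)$ is an integer multiple of $\Reg(K_m)$.
By the class number formula, $\pi^{r_2}\Reg(K_m)$ is a rational multiple of $\sqrt{|\operatorname{disc}K_m|} \cdot \operatorname{Res}_{s=1}\zeta_{K_m}(s)$.
Therefore one of $R(m)$ and $\pi^{r_2}R(m)$ is algebraic of degree at most $2d$.
\end{proof}

For the corollary we use families of the type introduced by Ankeny--Brauer--Chowla \cite{ABC1956}.

\begin{proof}[Proof of Corollary \ref{cor_sig}]
Put $e=1$ if $r_1 \ge 1$, and $e=2$ if $r_1=0$.
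Let $B$ be a large positive integer.
For $1 \le i \le r$, put
\[
P_i(X) \coloneqq \begin{cases} X-iB &\text{if } i<r_1, \\ (X-iB)^2+B^2 &\text{otherwise}. \end{cases}
\]
Define
\[
P \coloneqq P_1\cdots P_r, \qquad f(t,X) \coloneqq (X^e+t)P(X)+1.
\]
Then $f$ is monic of degree $n$ in $X$.
It is irreducible, being linear in $t$ with coprime coefficients.
Each $P_i$ is invertible modulo $f$.

As $t \to +\infty$, exactly one root of $f$ tends to each root of $P$, and the remaining $e$ roots satisfy $\theta^e \sim -t$.
So the signature is $(r_1,r_2)$.
If $\theta_j$ tends to a root of $P_j$, then
\[
\log|P_i(\theta_j)|=-\mathbf{1}_{i=j} \cdot \log t+O(1).
\]
Taking $\eta_i=P_i$, we get $|R(t)| \asymp (\log t)^r$.
Thus $f$ is a family with a full system of units.

Next, we compute the Galois group.
Write $P(BZ)=B^{n-e}Q(Z)$, where $Q$ does not depend on $B$, and put $\epsilon=B^{-n}$.
The Galois group of $f$ over $\bbC(t)$ is the monodromy group of the rational function $Z^e+\epsilon/Q(Z)$.
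Its finite critical points are the roots of
\[
eZ^{e-1}Q(Z)^2=\epsilon\,Q'(Z).
\]
For small $\epsilon$, there are two of them near each root $\alpha$ of $Q$, with critical values
\[
\alpha^e \pm 2\sqrt{\epsilon\, e\,\alpha^{e-1}/Q'(\alpha)}+O(\epsilon).
\]
If $e=2$, there is one more near $0$, with critical value $O(\epsilon)$.
The roots $\alpha$ are distinct and have positive real part, so the numbers $\alpha^e$ are distinct and nonzero.
Hence, for large $B$, the finite critical points are simple and have distinct critical values.
All poles are simple, except for a pole of order $e$ at infinity.
The monodromy group is therefore transitive and generated by transpositions, so it is $S_n$.

By the quantitative form of Hilbert's irreducibility theorem \cite[Chapter 9]{Serre1997}, the polynomial $f(m,X)$ has Galois group $S_n$ for all but $O(N^{1/2})$ positive integers $m \le N$.
Together with Theorem \ref{thm_main}, this shows that $K_m$ has the required properties for a set of $m$ of density one.

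It remains to see that infinitely many fields occur.
For $m \le N$ and a root $\theta$ of $f(m,X)$, the unit $P_1(\theta)$ has logarithmic height $O(\log N)$.
A fixed field of unit rank $r$ contains only $O((\log N)^r)$ such units.
Each of them leaves at most two choices for $\theta$, and $\theta$ determines $m$.
So each field occurs for a set of $m$ of density zero.
\end{proof}

\section{The simplest cubic fields}\label{sec_7}

Let $f=X^3-tX^2-(t+3)X-1$.
The polynomial $f(m,X)$ is irreducible for every integer $m$, since it does not vanish at $\pm1$.
Its roots are
\[
\theta_1=t+1+O(1/t), \qquad \theta_2=-\frac{1}{1+\theta_1}, \qquad \theta_3=-\frac{1+\theta_1}{\theta_1}.
\]
They are units, and the Galois group permutes them cyclically.
Let $\ell_j \in \cL$ be the function equal to $\log|\theta_j|$ for large real $t$.
Then $\ell_1+\ell_2+\ell_3=0$.
Up to sign, the determinant \eqref{def_R} for the units $\theta_1,\theta_2$ is
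\begin{equation}\label{eqn_Rcubic}
R=\frac{\ell_1^2+\ell_2^2+\ell_3^2}{2}=J^2+\frac34\,\ell_3^2, \qquad
J \coloneqq \frac{\ell_1-\ell_2}{2}=\frac12\log\big(\theta_1(1+\theta_1)\big).
\end{equation}
Thus $R \sim (\log t)^2$, and $R(m)$ is a positive integer multiple of $\Reg(K_m)$ for large $m$.

\begin{proof}[Proof of Theorem \ref{thm_cubic} \textup{(1)}]
Let $\cM$ be the $\bbQ(t)$-span of
\[
1, \qquad R, \qquad \sum_{j=1}^{3}\theta_j\ell_j, \qquad \sum_{j=1}^{3}\theta_j^2\ell_j.
\]
Since $\sum_j\ell_j=0$, this space contains $\sum_j g(t,\theta_j)\ell_j$ for every $g \in \bbQ(t)[X]$.
Both $\theta_j'$ and $\ell_j'$ are polynomials in $\theta_j$ over $\bbQ(t)$, with coefficients independent of $j$.
So $R'=\sum_j\ell_j'\ell_j$ is a sum of the above form.
The derivative of any such sum is another such sum plus an element of $\bbQ(t)$.
Hence $\cM$ is a module of rank at most $4$.
Now apply Theorem \ref{thm_spec} to a basis containing $1$ and $R$, with any $\delta<1/4$.
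\end{proof}

For part (2) we eliminate $\log m$ between the two regulators.
What remains is a relation among logarithms of numbers close to $1$, to which Theorem \ref{thm_G} applies.

\begin{proof}[Proof of Theorem \ref{thm_cubic} \textup{(2)}]
Put $x=1/t$.
By Hensel's lemma, $x\theta_1 \in 1+x\bbQ[[x]]$.
Define
\[
a \coloneqq J(t+h)-J(t), \qquad b \coloneqq \ell_3(t), \qquad c \coloneqq \ell_3(t+h).
\]
These are convergent series in $x\bbQ[[x]]$ whose exponentials are algebraic over $\bbQ(x)$.
Moreover, $a=hx+O(x^2)$.

Suppose that $m$ is large and that $\alpha=R(m)$ and $\beta=R(m+h)$ are algebraic of degree at most $d$.
At $t=m$, equation \eqref{eqn_Rcubic} gives
\[
J^2=\alpha-\frac34b^2, \qquad (J+a)^2=\beta-\frac34c^2.
\]
Eliminating $J$, we find that the series
\[
\Psi_{\alpha,\beta} \coloneqq \Big(\beta-\alpha-a^2+\frac34(b^2-c^2)\Big)^2-a^2(4\alpha-3b^2)
\]
vanishes at $x=1/m$.

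For any complex numbers $\alpha' \neq 0$ and $\beta'$, the series $\Psi_{\alpha',\beta'}$ is nonzero.
Indeed, its constant term is $(\beta'-\alpha')^2$, and if $\beta'=\alpha'$ it equals $-4\alpha'h^2x^2+O(x^3)$.
Let $\Psi$ be the product of the series $\Psi_{\sigma\alpha,\sigma\beta}$ over all embeddings $\sigma$ of $\bbQ(\alpha,\beta)$.
Since $\alpha \neq 0$, this is a nonzero series, and it vanishes at $1/m$.
It is a polynomial in $a,b,c$ over $\bbQ$ of degree at most $4d^2$.

Let $g_1,\ldots,g_k$ be a basis of the $\bbQ$-span of $a,b,c$.
Ax's theorem \cite{Ax1971} states that, for $\bbQ$-linearly independent $g_i \in x\bbC[[x]]$, the field generated by the $g_i$ and the $e^{g_i}$ has transcendence degree at least $k+1$ over $\bbC$.
Our $e^{g_i}$ are algebraic over $\bbQ(x)$, so the $g_i$ are algebraically independent over $\bbC(x)$.

The derivatives of the $g_i$ lie in the field $F=\bbQ(x,\theta_1(t),\theta_1(t+h)) \subset \bbQ((x))$.
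Choose a $\bbQ(x)$-basis of $F$ that lies in $\bbQ[[x]]$ and contains $1$.
Multiply its elements by all monomials in the $g_i$ of degree at most $4d^2$.
The resulting series are $G$-functions, since algebraic series are $G$-functions and this class is closed under integration and products.
They are linearly independent over $\bbQ(x)$, their span is stable under $\rd/\rd x$, and they do not depend on $m$.
The equation $\Psi(1/m)=0$ is a nontrivial linear relation over $\bbQ$ among their values.
By Theorem \ref{thm_G}, the integer $m$ is bounded.
\end{proof}

\begin{remark}
The range $\delta<1/\mu$ in Theorem \ref{thm_spec} cannot be enlarged beyond $1/2$ when $\mu=2$: for the basis $1,\sqrt{t}$, the exceptional integers are the squares.
For regulators, on the other hand, Conjecture \ref{conj} predicts that there are no exceptions at all.
\end{remark}

\end{document}
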